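\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introquestion}[introthm]{Question}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{On Kedlaya's mass formula for Weyl groups in wild residue characteristic}
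\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhargava's mass formula counts homomorphisms from the Galois group of a local field to $S_n$, weighted by the Artin conductor. The answer is a polynomial in $1/q$ that does not depend on the field. Kedlaya asked whether the other Weyl groups have such a formula, and obtained results for the classical types and for $G_2$. We answer the question for every Weyl group and every residue characteristic $p$. The formula holds if and only if $p$ is a good prime, or the type is $B_n$ and $p=2$, or the type is $G_2$ and $p=3$. In particular, it can fail for odd $p$.

We also prove that the mass converges, over every local field, for every finite group with a faithful representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $F$ be a non-Archimedean local field, of zero or positive characteristic. We write $p$ for its residue characteristic, $q$ for the cardinality of its residue field, and $G_F$ for its absolute Galois group. Let $\Gamma$ be a finite group with a faithful complex representation $V$. A homomorphism $\rho:G_F\to\Gamma$ has an Artin conductor $a(\rho)$ and a Swan conductor $\sw(\rho)$, both computed on $V$. Following Kedlaya \cite{Ked}, define the \emph{mass}
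$$M(F,\Gamma)=\frac1{|\Gamma|}\sum_{\rho:G_F\to\Gamma}q^{-a(\rho)}.$$
A Weyl group $W$ is always taken with its reflection representation. We put
$$\mu_W(t)=\sum_{[w]}t^{\rk(w-1)},$$
where the sum is over the conjugacy classes of $W$.

\subsection{Main results}
If $p\nmid|W|$, then $M(F,W)=\mu_W(q^{-1})$. For $W=S_n$ the equality persists for all $p$, and this is Bhargava's mass formula \cite{Bha}. Kedlaya asked whether it persists for the other Weyl groups, and found that the answer depends on $W$ and $p$. We address the resulting classification problem.

\begin{introquestion}\label{q:main}
For which pairs $(W,p)$ does $M(F,W)=\mu_W(q^{-1})$ hold for all local fields $F$ of residue characteristic $p$?
\end{introquestion}

When the characteristic of $F$ divides $|\Gamma|$, the mass is an infinite series. Our first result is that it always converges.

\begin{introthm}[\S\ref{sec:conv}]\label{thm:conv}
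Let $\Gamma$ be a finite group with a faithful representation $V$. There is a constant $c$, depending only on $\Gamma$ and $V$, such that for every $F$
$$\sum_{\rho:G_F\to\Gamma}q^{-\sw(\rho)}\le c.$$
Moreover, $\sum_\rho q^{-(1-\varepsilon)\sw(\rho)}<\infty$ for $\varepsilon<1/(|\Gamma|\dim V)$.
\end{introthm}

The mass and $\mu_W$ are multiplicative in $W$, so we may take $W$ irreducible. We call a pair $(W,p)$ \emph{exceptional} if it appears in the following table, which also attaches an integer $r$ to it.
$$
\begin{array}{c|c|c|c|c|c}
W&G_2&D_n\ (n\ge4),\ F_4,\ E_6,\ E_7,\ E_8&F_4&E_6,\ E_7,\ E_8&E_8\\ \hline
p&2&2&3&3&5\\ \hline
r&2&4&4&6&8
\end{array}
$$
These are the pairs with $p$ bad for $W$, except for $(B_n,2)$ and $(G_2,3)$. The answer to Question~\ref{q:main} is as follows.

\begin{introthm}[\S\ref{ssec:pos}, \S\ref{ssec:neg}]\label{thm:main}
Let $W$ be an irreducible Weyl group.
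\begin{enumerate}
\item If $(W,p)$ is not exceptional, then $M(F,W)=\mu_W(q^{-1})$ for every $F$ of residue characteristic $p$.
\item If $(W,p)$ is exceptional, then there is a constant $c_W$ such that for every $F$ of residue characteristic $p$
$$M(F,W)\le\mu_W(q^{-1})-q^{-r}+c_Wq^{-r-1}.$$
Thus the formula fails for every such $F$ with $q>c_W$.
\end{enumerate}
\end{introthm}

For three exceptional pairs we find the mass exactly, and the formula fails for every field. Put
$$S_F=\sum_E\frac{q^{-2\sw(E)}}{|\Aut E|},$$
where $E$ runs over the totally ramified separable extensions of $F$ of degree $p$, and $q^{-(p-1)-\sw(E)}$ is the absolute value of the discriminant of $E$. We will see that $0<S_F\le q^{-1}$.

\begin{introthm}[\S\ref{sec:exact}]\label{thm:exact}
If $(W,p)$ is $(G_2,2)$, $(F_4,3)$ or $(E_8,5)$, then
$$M(F,W)=\mu_W(q^{-1})-q^{-2(p-1)}(1-S_F).$$
\end{introthm}

\begin{introcor}[\S\ref{ssec:cors}]\label{cor:unif}
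For a Weyl group $W$, the following are equivalent.
\begin{enumerate}
\item There is one polynomial in $q^{-1}$ that equals $M(F,W)$ for all $F$.
\item All irreducible factors of $W$ are of type $A$ or $B=C$.
\item The complex variety $(V\oplus V)/W$ has a crepant resolution.
\end{enumerate}
\end{introcor}

\begin{remark}
We have $S_{\Q_2}=3/8$ and $\mu_{G_2}(t)=1+2t+3t^2$. So Theorem~\ref{thm:exact} gives $M(\Q_2,G_2)=83/32$, in agreement with \cite{Ked}. For $F=\F_q((t))$, Corollary~\ref{cor:serre} gives
$$S_F=(q-1)\,\frac{q^{-2}+q^{-4}+\dots+q^{-2(p-1)}}{1-q^{1-2p}}.$$
For the remaining exceptional pairs we do not give a closed formula, and we make no claim about individual fields with small $q$.
\end{remark}

\subsection{Background}
\subsubsection{Previous results}
The first mass formula is due to Serre \cite{Ser78} and concerns totally ramified extensions. Bhargava \cite{Bha} extended it to \'etale algebras and used it in his conjectures on the density of discriminants. Kedlaya \cite{Ked} proved the formula for $B_n$ in all residue characteristics. His paper and its appendix by Gulotta also treat $D_n$ and $G_2$, with positive results for odd $p$ and counterexamples for $p=2$. Wood \cite{Woo} obtained formulas for wreath products, using other weights.

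We know of no earlier result for $F_4$, $E_6$, $E_7$ or $E_8$ at a prime dividing the order of the group, and of no convergence statement for arbitrary $(\Gamma,V)$.

\subsubsection{The wild McKay correspondence}
Wood and Yasuda \cite{WY} related the formulas for $S_n$ and $B_n$ to crepant resolutions. Yasuda \cite{Yas} identified sums of this kind with volumes of quotient varieties. Explicit calculations in the wild case rely on a description of all extensions with a given group. See \cite{TY} for a recent one, for metacyclic groups.

\subsubsection{Difficulties in the wild case}
No such description is available for a group like $W(E_8)$. The number of terms in the mass grows with the ramification of $F$, and is infinite in positive characteristic. The quotients $(V\oplus V)/W$ outside types $A$ and $B$ have no crepant resolution on which to count points.

\subsubsection{The approach of \cite{AGKS}}
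Aizenbud, Gourevitch, Kazhdan and Sayag meet a similar difficulty in harmonic analysis on $\GL_n$, where there are infinitely many classes of maximal tori. They assign to each torus the canonical volume of its maximal compact subgroup, and assemble these volumes into a single function $\kappa$ on the space of characteristic polynomials. They then integrate $\kappa$ over all tori at once, by viewing the integral as a volume of $(T\times T)/S_n$; see \cite[\S4, \S7]{AGKS}.

\subsection{Our approach}
A homomorphism $\rho:G_F\to W$ defines a torus, and $q^{-a(\rho)}$ is the square of the canonical volume of the integral points of its Lie algebra. So the mass is an integral of $\kappa$, like the one in \cite{AGKS}. For $S_n$, the part of the integral over Eisenstein polynomials is Serre's formula. This is our only source of exact identities for wild extensions.

The main work is to cut a general Weyl group into pieces to which this identity applies. We sort the homomorphisms by the smallest parabolic subgroup containing the image of wild inertia. At good primes only subgroups of type $A$ occur, and each piece is a twisted form of the integral for $S_n$. At bad primes we apply the identity to the non-parabolic subgroups $2A_{p-1}$, $3A_2$ and $B_4$, and estimate what is left.

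\subsection{Statement for quotients of tori}
Theorem~\ref{thm:conv} also gives information in the other direction. The finiteness of the volume of $(T\times T)/S_n$, which is used in \cite{AGKS} and proved there with a resolution of singularities, holds for all finite groups.

\begin{introcor}[\S\ref{ssec:cors}]\label{cor:vol}
Let a finite group $\Gamma$ act faithfully on a split torus $T$ by group automorphisms, and let $Y=(T\times T)/\Gamma$. Then the set of integral points of $Y$ has finite volume with respect to the form induced by the standard invariant form on $T\times T$.
\end{introcor}

\subsection{Ideas of the proofs}
\subsubsection{Idea of the proof of Theorem \ref{thm:conv}}
By the local Langlands and Jacquet--Langlands correspondences, representations that are irreducible on inertia are counted by conjugacy classes of uniformizers in a division algebra. This method goes back to Koch, Zink and Henniart \cite{KZ,Hen88}, and by itself it gives a divergent series. We gain convergence by noting that few twists of a representation have image of bounded order.

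\subsubsection{Idea of the proof of Theorem \ref{thm:main}}
\begin{enumerate}
\item We write the mass and $\mu_W(q^{-1})$ as sums over parabolic subgroups $L$.
\item We show that the terms agree when $L$ has type $A$. This settles the good primes.
\item By Theorem~\ref{thm:conv}, the term of $L$ is $O(q^{-\rk L})$. So at a bad prime it suffices to study the smallest $L$ whose terms do not agree.
\item For this $L$ we show that the leading coefficient of the mass is smaller, by at least one, than the corresponding number of conjugacy classes.
\end{enumerate}

\subsection{Structure of the paper}
Conventions are collected in \S\ref{sec:not}. In \S\ref{sec:kappa} we derive the identities that come from Serre's formula, and in \S\ref{sec:conv} we prove Theorem~\ref{thm:conv}. The decomposition by parabolic subgroups is in \S\ref{sec:par}, and Theorem~\ref{thm:exact} is proved in \S\ref{sec:exact}. In \S\ref{sec:filt} we bound the number of homomorphisms with a given ramification filtration. This bound is applied to $E_6$ in \S\ref{sec:E6}, and to $D_4$ and $F_4$ in \S\ref{sec:F4}. The proofs are completed in \S\ref{sec:end}.

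\section{Notations and preliminaries}\label{sec:not}
\subsection{Conventions}
\begin{enumerate}
\item Homomorphisms and cocycles are continuous. Field extensions are separable.
\item Implied constants depend on the group and its representation, and never on $F$.
\item An element or a subgroup is \emph{elliptic} if it fixes no non-zero vector.
\item A set of homomorphisms is \emph{negligible} if the sum of $q^{-\sw(\rho)}$ over it is $O(q^{-1})$.
\item We denote an irreducible Weyl group by its type. The $m$-th cyclotomic polynomial is $\Phi_m$.
\end{enumerate}

\subsection{Notations}
We write $\cO$ and $k$ for the ring of integers and the residue field of $F$. The inertia and wild inertia subgroups are $I_F$ and $P_F$. The ramification groups in the upper numbering are $G_F^u$, so that $P_F=G_F^{0+}$.

For $\rho:G_F\to\Gamma$, the images of $G_F$, $I_F$, $P_F$, $G_F^u$ are denoted by $D$, $I$, $P$, $D^u$. A \emph{break} is a number $u>0$ with $D^u\neq D^{u+}$. We call $\rho$ \emph{wild elliptic} if $P$ is elliptic. For a conjugation invariant condition $*$, put
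$$m(\Gamma;*)=\frac1{|\Gamma|}\sum_{\rho\text{ wild elliptic, satisfying }*}q^{-\sw(\rho)},$$
and write $m(\Gamma)$ if there is no condition. If every $\rho$ in this sum is conjugate to a homomorphism into a subgroup $\Gamma'$ that satisfies $*'$, then $m(\Gamma;*)\le m(\Gamma';*')$.

For an \'etale algebra $E/F$, let $d_E$ be its discriminant and $\sw(E)$ the Swan conductor of its permutation representation.

\subsection{Ramification}
We use the following facts; see \cite[Ch.~IV, VI]{Ser79}. For $u>0$ the group $D^u/D^{u+}$ is elementary abelian, and $P$ acts trivially on it. We have $a(\rho)=\dim V-\dim V^I+\sw(\rho)$, and
\begin{equation}\label{eq:sw}
\sw(\rho)=\sum_{u>0}u\,\bigl(\dim V^{D^{u+}}-\dim V^{D^u}\bigr)\in\Z.
\end{equation}
If $E/F$ is a field extension of residue degree $f$, and $U$ is a representation of $G_E$, then
\begin{equation}\label{eq:ind}
\sw(\Ind_E^FU)=\dim U\cdot\sw(E)+f\cdot\sw(U).
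\end{equation}

A tame homomorphism to a finite group $N$ is a pair $(g,\phi)$, where $g$ has order prime to $p$ and $\phi g\phi^{-1}=g^q$. Here $g$ is the image of a fixed generator of tame inertia. Hence:
\begin{equation}\label{eq:tame}
\text{the number of tame homomorphisms with $g$ in a given class is $|N|$ or $0$,}
\end{equation}
and it is $|N|$ exactly when the class is $p$-regular and stable under $g\mapsto g^q$.

\subsection{Weyl groups}
The pointwise stabilizer of a subspace of $V$ is a parabolic subgroup. The normalizer of a reflection subgroup $W'$ is $W'\rtimes N$, where $N$ is the stabilizer of a chamber of $W'$. Every $w\in W$ is conjugate to all generators of $\langle w\rangle$. For the lists of conjugacy classes we refer to \cite{Car}.

\section{Expressing masses through $\kappa$}\label{sec:kappa}
In this section we evaluate the sums over wild extensions that are needed later.

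\subsection{The integral of $\kappa$}
Let $\mathfrak C_n=\cO^n$ be the space of monic polynomials of degree $n$, with its Haar probability measure $dg$. For separable $g\in\mathfrak C_n$, put $E_g=F[x]/(g)$ and
$$\kappa(g)=|d_{E_g}|^{1/2}\,|\Delta(g)|^{-1/2},$$
where $\Delta$ is the discriminant. This is the Lie algebra version of the function of \cite{AGKS}. The next statement is the Lie algebra version of their formula for it.

\begin{prop}\label{prop:kappa}
For measurable $\varphi\ge0$ on $\mathfrak C_n$,
$$\int_{\mathfrak C_n}\varphi\,\kappa\,dg=\sum_E\frac{|d_E|}{|\Aut E|}\int_{\cO_E}\varphi(g_x)\,dx.$$
Here $E$ runs over \'etale algebras of degree $n$, $g_x$ is the characteristic polynomial of $x$, and $dx$ is the Haar probability measure. In particular, $\int\kappa\,dg=M(F,S_n)$.
\end{prop}
\begin{proof}
Let $x_1,\dots,x_n$ be the homomorphisms from $E$ to a separable closure of $F$. The measure attached to $dx_1\wedge\dots\wedge dx_n$ is $|d_E|^{1/2}dx$. In these coordinates the Jacobian of $x\mapsto g_x$ is the Vandermonde determinant, of absolute value $|\Delta(g_x)|^{1/2}$. This map is $|\Aut E|$-to-one from the set of $x\in\cO_E$ that generate $E$ onto $\{g:E_g\cong E\}$. Apply the change of variables to $\varphi\kappa$, and sum over $E$.
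\end{proof}

Give each \'etale algebra $E$ the \emph{weight} $q^{-\sw(E)}/|\Aut E|$. Part (1) below is Serre's formula \cite{Ser78}, and (3) is a form of Bhargava's.

\begin{cor}\label{cor:serre}
\begin{enumerate}
\item The weight of a totally ramified extension $E$ of degree $n$ is the probability that a random Eisenstein polynomial defines $E$. In particular, the total weight of these extensions is $1$.
\item If $p\mid n$, all these extensions have $\sw(E)\ge1$, and those with $\sw(E)\ge2$ have total weight $q^{-1}$. In particular $0<S_F\le q^{-1}$.
\item Let $\lambda$ be a partition of $n$. The \'etale algebras on whose geometric points $I_F$ has orbits of sizes $\lambda$ have total weight $1$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) On Eisenstein polynomials $\kappa=1$. They have volume $q^{-n}(1-q^{-1})$, and they are the $g_x$ with $x$ a uniformizer of a totally ramified $E$. The uniformizers have volume $q^{-1}(1-q^{-1})$, and $|d_E|=q^{1-n-\sw(E)}$. Now apply Proposition~\ref{prop:kappa}.

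(2) The different is generated by $g'(x)$. Its valuation in $E$ is at least $n$, with equality exactly when the linear coefficient of $g$ has valuation $1$.

(3) Such an algebra is given by choosing, for each part size $e$, an unramified algebra whose degree is the multiplicity of $e$ in $\lambda$, and a totally ramified extension of degree $e$ of each of its factors. Unramified algebras of a given degree have total weight $1$. Now use (1) and \eqref{eq:ind}.
\end{proof}

\subsection{Twisted groups of type $A$}
Let $\Gamma=W'\rtimes N$, where $W'=\prod S_{n_i}$ is a Weyl group of type $A$ and $N$ acts through automorphisms of its Dynkin diagram. Let $\Gamma$ act on the reflection representation $V'$ of $W'$. Fix $\bar\rho:G_F\to N$.

The lifts of $\bar\rho$ to $\Gamma$ are the cocycles with values in $W'$. Each orbit of $G_F$ on the set of factors of $W'$ defines an extension $F_j/F$. The non-trivial diagram automorphism of $S_n$ acts on the reflection representation as $-w_0$, so it acts on $S_n$ by an inner automorphism. By Shapiro's lemma, the groupoid of lifts modulo $W'$ is therefore equivalent to the groupoid of families $(E_j)$, where $E_j$ is an \'etale $F_j$-algebra of degree $n_j$. Under this equivalence,
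\begin{equation}\label{eq:shap}
V'=\bigoplus_j\Ind_{F_j}^F(\epsilon_j\otimes V_{E_j}).
\end{equation}
Here $V_{E_j}$ is the permutation representation minus the trivial one, and $\epsilon_j$ is a character of order at most $2$ that factors through $\bar\rho$.

\begin{lemma}\label{lem:A}
Suppose that $\bar\rho$ is tame and all $n_i$ are powers of $p$. Then
$$\frac1{|W'|}\sum_\rho q^{-\sw(\rho,V')}=1,$$
where $\rho$ runs over the lifts of $\bar\rho$ that are wild elliptic on $V'$.
\end{lemma}
\begin{proof}
The $F_j$ and the $\epsilon_j$ are tame. So a lift is wild elliptic exactly when $P_F$ is transitive on the geometric points of each $E_j$. As $n_j$ is a power of $p$, this means that $E_j/F_j$ is a totally ramified field extension. By \eqref{eq:ind} we have $q^{-\sw(\rho,V')}=\prod_jq_j^{-\sw(E_j)}$, where $q_j$ is the cardinality of the residue field of $F_j$. Apply Corollary~\ref{cor:serre}(1) to each $F_j$.
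\end{proof}

\subsection{Groups of type $B$}
A homomorphism to $B_n$ is an \'etale algebra $E=\prod E_i$ of degree $n$ together with characters $\chi_i$ of $E_i^\times$ of order at most $2$, and $V=\bigoplus\Ind\chi_i$. Its \emph{shape} is the partition $\lambda$ attached to $E$ in Corollary~\ref{cor:serre}(3).

\begin{lemma}\label{lem:B}
Let $p=2$. Then $m(B_n;\text{shape }\lambda)=1$ for every $\lambda$. The wild elliptic homomorphisms with $\sw(\chi_i)\ge2$ for some $i$ form a negligible set.
\end{lemma}
\begin{proof}
A homomorphism is wild elliptic exactly when every $\chi_i$ is ramified. Using \eqref{eq:ind}, sum first over each $\chi_i$, by Corollary~\ref{cor:serre}(1),(2) for quadratic extensions of $E_i$. Then sum over $E$, by Corollary~\ref{cor:serre}(3).
\end{proof}

\section{Convergence of the mass -- Proof of Theorem \ref{thm:conv}}\label{sec:conv}
Let $\mathcal I_F(n,s)$ be the set of isomorphism classes of irreducible $n$-dimensional representations of $I_F$ that are stable under Frobenius and have Swan conductor at most $s$. Let $\mathcal I_F(n,s;\ell)$ consist of those whose image has exponent dividing $\ell$. The theorem will follow from:

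\begin{prop}\label{prop:count}
For integers $n,\ell\ge1$ and $s\ge0$, we have $|\mathcal I_F(n,s;\ell)|\le\ell\,q^{\,s-\lfloor s/n\ell\rfloor}$.
\end{prop}

Let $\cD$ be a central division algebra of index $n$ over $F$. Let $\mathfrak P=(\Pi)$ be the maximal ideal of $\cO_\cD$, and put $U^j=1+\mathfrak P^j$. We use the composite of the local Langlands and Jacquet--Langlands correspondences, together with the formula for conductors on $\cD^\times$.

\begin{theorem}[\cite{LRS,HT,Hen00,DKV,Bad,KZ}]\label{thm:LLC}
There is an injection $\sigma\mapsto\pi(\sigma)$ from the classes of irreducible smooth $n$-dimensional representations of the Weil group of $F$ to the classes of irreducible smooth representations of $\cD^\times$. It commutes with twisting by characters of $F^\times$, and $\pi(\sigma)$ is trivial on $U^{\sw(\sigma)+1}$.
\end{theorem}

The following bound is classical (cf.\ \cite{KZ,Hen88}).

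\begin{lemma}\label{lem:Koch}
$|\mathcal I_F(n,s)|\le(q-1)q^s$.
\end{lemma}
\begin{proof}
An element of $\mathcal I_F(n,s)$ extends to a representation $\sigma$ of the Weil group. This $\sigma$ is unique up to unramified twist, and no non-trivial unramified twist fixes it. The same then holds for $\pi(\sigma)$. So the restriction of $\pi(\sigma)$ to $\cO_\cD^\times$ is irreducible, and it determines $\pi(\sigma)$ up to unramified twist. Hence $|\mathcal I_F(n,s)|$ is at most the number of $\Pi$-stable irreducible characters of $\cO_\cD^\times/U^{s+1}$. This equals the number of orbits of $\cO_\cD^\times$ acting by conjugation on $\Pi\cO_\cD^\times/U^{s+1}$.

For $s=0$ there are $q-1$ orbits, by Hilbert's Theorem 90. Let $j\ge1$ and $x\in\Pi\cO_\cD^\times$. Every orbit modulo $U^{j+1}$ above the orbit of $x$ modulo $U^j$ contains an element $x(1+y)$ with $y\in\mathfrak P^j/\mathfrak P^{j+1}$. Conjugation by $1+z\in U^j$ adds $x^{-1}zx-z$ to $y$. The map $z\mapsto x^{-1}zx$ is semilinear on the line $\mathfrak P^j/\mathfrak P^{j+1}$, with respect to a generator of the Galois group of $\cO_\cD/\mathfrak P$ over $k$. So it has at most $q$ fixed points, and $z\mapsto x^{-1}zx-z$ has cokernel of order at most $q$. Thus each level multiplies the number of orbits by at most $q$.
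\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Put $j=\lfloor s/n\rfloor$ and $X=\cO^\times/(1+\mathfrak m^{j+1})$, where $\mathfrak m$ is the maximal ideal of $\cO$. By class field theory, the characters of $X$ are characters of $I_F$. Twisting by them preserves $\mathcal I_F(n,s)$, because an element of this set is trivial on $G_F^{(s/n)+}$.

Suppose that $\tau\otimes\chi\cong\tau'\otimes\chi'$ with $\tau,\tau'\in\mathcal I_F(n,s;\ell)$. Taking $\ell$-th powers of operators gives $\chi^\ell=\chi'^\ell$. Therefore, by Lemma~\ref{lem:Koch},
$$|\mathcal I_F(n,s;\ell)|\cdot|X^\ell|\le(q-1)q^s.$$

Let $v$ be the normalized valuation of $F$, extended to its algebraic closure. If $v(x^\ell-1)>j$, then $v(x-\zeta)>j/\ell$ for some $\ell$-th root of unity $\zeta$. So the kernel of $x\mapsto x^\ell$ on $X$ has at most $\ell q^{j-\lfloor j/\ell\rfloor}$ elements. Hence $|X^\ell|\ge(q-1)q^{\lfloor j/\ell\rfloor}/\ell$, which gives the assertion.
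\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Put $\ell=|\Gamma|$. As $V$ is faithful, the class of $V$ as a representation of $I_F$ determines the kernel of $\rho|_{I_F}$. So it determines $\rho$ up to a bounded number of possibilities.

This representation of $I_F$ is a sum of at most $\dim V$ Frobenius orbits of irreducible representations. Consider an orbit of length $f$ of a representation $\tau$ of dimension $n$ and Swan conductor $s$. It contributes $fs$ to $\sw(\rho)$, and $\tau\in\mathcal I_{F_f}(n,s;\ell)$, where $F_f/F$ is unramified of degree $f$. By Proposition~\ref{prop:count}, the sum $\sum_\rho q^{-(1-\varepsilon)\sw(\rho)}$ is bounded by a fixed polynomial in the series
$$\sum_{s\ge0}\ell\,q^{f(\varepsilon s-\lfloor s/n\ell\rfloor)},\qquad fn\le\dim V.$$
They converge for $\varepsilon<1/(\ell\dim V)$. For $\varepsilon=0$ each is at most $2n\ell^2$.
\end{proof}

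\section{Reduction to parabolic subgroups}\label{sec:par}
In this section we split both sides of the mass formula into terms indexed by parabolic subgroups, and prove Theorem~\ref{thm:main}(1).

\subsection{The two decompositions}
For a parabolic subgroup $L$, write $N_W(L)=L\rtimes N_L$ and $V=V_L\oplus V^L$. The group $N_L$ acts faithfully on $V^L$.

\begin{notation}
\begin{itemize}
\item For $\rho:G_F\to W$, let $L(\rho)$ be the pointwise stabilizer of $V^P$. Let $M_L$ be the part of $M(F,W)$ coming from the $\rho$ with $L(\rho)$ conjugate to $L$.
\item For $w\in W$ with $p$-part $w_p$, let $L(w)$ be the pointwise stabilizer of $V^{w_p}$. Let $\mu_L$ be the part of $\mu_W(q^{-1})$ coming from the $w$ with $L(w)$ conjugate to $L$.
\item For tame $\bar\rho:G_F\to N_L$, put $m_L(\bar\rho)=|L|^{-1}\sum_\rho q^{-\sw(\rho,V_L)}$. The sum is over the lifts of $\bar\rho$ to $N_W(L)$ that are wild elliptic on $V_L$.
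\end{itemize}
\end{notation}

We have $L(\rho)=L$ exactly when $D\subset N_W(L)$ and $P$ is an elliptic subgroup of $L$. In this case the projection $\bar\rho$ to $N_L$ is tame, and $a(\rho)=\rk L+\sw(\rho,V_L)+a(\bar\rho,V^L)$. Hence
\begin{equation}\label{eq:ML}
M_L=\frac{q^{-\rk L}}{|N_L|}\sum_{\bar\rho\text{ tame}}q^{-a(\bar\rho,V^L)}\,m_L(\bar\rho).
\end{equation}
By Theorem~\ref{thm:conv}, $m_L(\bar\rho)=O(1)$. Therefore
\begin{equation}\label{eq:lead}
M_L=\frac{q^{-\rk L}}{|N_L|}\sum_{\bar\rho\text{ unramified}}m_L(\bar\rho)+O(q^{-\rk L-1})=O(q^{-\rk L}).
\end{equation}

\begin{prop}\label{prop:match}
We have $M_L=\mu_L$ in each of the following cases.
\begin{enumerate}
\item $L$ has no elliptic $p$-subgroup.
\item All components of $L$ have type $A$.
\item $p=2$, $W=F_4$, and $L$ has type $B_2$, $B_3$ or $C_3$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Both sides vanish.

(2) By (1) we may assume that $L=\prod S_{n_i}$ with all $n_i$ powers of $p$. Then $m_L(\bar\rho)=1$ by Lemma~\ref{lem:A}. By \eqref{eq:tame} and \eqref{eq:ML},
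$$M_L=q^{-\rk L}\sum_{[g]}q^{-\rk(g-1\,|\,V^L)},$$
where $[g]$ runs over the $p$-regular classes of $N_L$ that are stable under $g\mapsto g^q$.

The elliptic elements of $L$ form one class, that of a Coxeter element $c$, which is a $p$-element. So the classes counted by $\mu_L$ are those of $w=cg$, where $g$ runs over the $p$-regular classes of the centralizer $C_W(c)$. This centralizer lies in $N_W(L)$. It maps onto $N_L$, because the class of $c$ in $L$ is stable under $N_L$. The kernel is the $p$-group $\prod\Z/n_i$. So the $p$-regular classes of $C_W(c)$ and of $N_L$ are in bijection. Since $V^w=V^c\cap V^g$, we have $\rk(w-1)=\rk L+\rk(g-1\,|\,V^L)$.

It remains to see that all these classes are stable. Choose $j$ congruent to $1$ modulo the order of $c$, and to $q$ modulo the order of $g$. An element conjugating $w$ to $w^j$ centralizes $c$ and conjugates $g$ to $g^q$.

(3) Here $N_W(L)=L\times N_L$, and $N_L$ is a $2$-group that acts trivially on $V_L$. By Lemma~\ref{lem:B}, $q^{\rk L}M_L$ is the number of partitions of $\rk L$. This is also the number of elliptic classes of $L$. Each of them is a product of negative cycles, so it has elliptic $2$-part. Thus $q^{\rk L}\mu_L$ is the same number.
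\end{proof}

\begin{lemma}\label{lem:list}
Let $p$ be odd, and let $L$ be an irreducible Weyl group, not of type $A$, that has an elliptic $p$-subgroup. Then either $p=3$ and $L$ is one of $G_2,F_4,E_6,E_8$, or $p=5$ and $L=E_8$.
\end{lemma}
\begin{proof}
In the other cases a Sylow $p$-subgroup is trivial or lies in a proper parabolic subgroup. The latter is $S_n$ for $B_n$ and $D_n$. For the groups $E_n$ it is $A_4$ if $p=5$ and $A_6$ if $p=7$. For $(E_7,3)$ it is $E_6$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}\label{ssec:pos}
Suppose that $W$ has type $A$, or that $p$ is odd and good. Then every parabolic subgroup falls under Proposition~\ref{prop:match}(1) or (2), by Lemma~\ref{lem:list}.

For $(G_2,3)$ only $L=W=S_3\rtimes\Z/2$ remains. Lemma~\ref{lem:A} and \eqref{eq:tame} give $m(W)=2$. There are also two classes with elliptic $3$-part, of orders $3$ and $6$.

The case $(B_n,2)$ is due to Kedlaya \cite{Ked}. We recall the argument. For any $p$, summing over the characters $\chi_i$ by Corollary~\ref{cor:serre}(1) gives
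$$M(F,B_n)=\sum_E\frac{|d_E|}{|\Aut E|}\prod_i(1+q_{E_i}^{-1}).$$
By the same corollary, this is a polynomial in $q^{-1}$ that does not depend on $F$. Taking $p$ large identifies it with $\mu_{B_n}$. \qed

\section{The exact formula -- Proof of Theorem \ref{thm:exact}}\label{sec:exact}
Let $(W,p)$ be $(G_2,2)$, $(F_4,3)$ or $(E_8,5)$, so that $\rk W=2(p-1)$. All proper parabolic subgroups fall under Proposition~\ref{prop:match}(1) or (2). So it suffices to prove:

\begin{prop}\label{prop:exact}
There are $p$ classes in $W$ with elliptic $p$-part, and $m(W)=p-1+S_F$.
\end{prop}

The idea is to compare $W$ with the normalizer of a subgroup of type $A$. The two differ only through one $p$-local subgroup, where the comparison is between $\GL_2(\F_p)$ and its Borel subgroup. Reductions to $p$-local subgroups of this kind are familiar in group cohomology \cite{Web}.

The group $W$ contains a reflection subgroup $W'=S_p\times S_p$ of full rank, which contains a Sylow $p$-subgroup $S\cong(\Z/p)^2$. Put $\Gamma'=N_W(W')$. Then $\Gamma'/W'$ is cyclic of order $p-1$. Exactly two subgroups of order $p$ in $S$ are not elliptic, and their parabolic closures generate $W'$. So $N_W(S)\subset\Gamma'$.

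The elliptic subgroups of order $p$ in $W'$ are all conjugate in $W'$. Fix one, $Z=\langle z\rangle\subset S$. Put $N=N_W(Z)$ and $N'=N_{\Gamma'}(Z)$. Since $C_{W'}(Z)=S$, we have $N'=N_N(S)$. Let $\chi:N\to\F_p^\times$ describe the action on $Z$. It is surjective, and its kernel is $C=C_W(z)$.

\begin{lemma}[cf.\ \cite{Ree}]\label{lem:GL2}
There is an isomorphism $N/Z\cong\GL_2(\F_p)$ that takes $\chi$ to $\det$ and $N'/Z$ to a Borel subgroup.
\end{lemma}
\begin{proof}
For $p=2$ this is the action of $W$ on the root lattice $\Lambda$ modulo $2$. Let $p$ be odd. By \cite{Spr}, $C$ is the complex reflection group $G_5$ or $G_{16}$, so $C\cong Z\times\SL_2(\F_p)$.

The group $N$ acts on $\Lambda/(1-z)\Lambda\cong\F_p^2$. The kernel of the action of $C$ is a normal $p$-subgroup, by Minkowski's lemma over $\Z[\zeta_p]$. So it equals $Z$. The pairing $((1-z)^{-1}x,y)\bmod\Z$ is a symplectic form on this plane, and $n\in N$ multiplies it by $\chi(n)$. Hence $\det=\chi$, and $N/Z$ embeds in $\GL_2(\F_p)$. The orders agree. Finally, $N'/Z$ is the normalizer of a Sylow $p$-subgroup.
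\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
The classes with elliptic $p$-part correspond to the $p$-regular classes of $C$. These correspond to those of $\SL_2(\F_p)$, and there are $p$ of them. We compute $m(W)$ in three steps.

\emph{Step 1. Comparison with $\Gamma'$.}
Lemma~\ref{lem:A} and \eqref{eq:tame} give $m(\Gamma')=p-1$. In both $W$ and $\Gamma'$, an elliptic $p$-subgroup is conjugate to $S$ or to $Z$. The normalizers of $S$ in the two groups coincide. Hence
$$m(W)-m(\Gamma')=m(N;P=Z)-m(N';P=Z).$$

\emph{Step 2. The wild part.}
As $S$ splits over $Z$, so do $N$ and $N'$, by Gasch\"utz's theorem. Let $\bar\rho:G_F\to N/Z$ be tame, with determinant $\psi$. Its lifts with $P=Z$ correspond to the cocycles $G_F\to\F_p(\psi)$ that do not vanish on $P_F$. A lift with break $u$ has Swan conductor $2(p-1)u$. So $p^{-1}\sum q^{-\sw}$, summed over these lifts, is a number $b(\psi)$ that depends only on $\psi$.

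The same cocycles define the homomorphisms to $\F_p\rtimes\F_p^\times=N_{S_p}(\Z/p)$ with $P=\Z/p$. These give the totally ramified extensions of degree $p$, and the Swan conductor of such an extension is $(p-1)u$. Therefore
$$S_F=\frac1{p-1}\sum_{\psi:G_F\to\F_p^\times}b(\psi).$$

\emph{Step 3. The tame part.}
Let $H$ be $\GL_2(\F_p)$ or its Borel subgroup. Every $p$-regular $g\in H$ is conjugate in $H$ to $g^q$, and $\det$ maps its centralizer onto $\F_p^\times$. So the number of tame $\bar\rho:G_F\to H$ with determinant $\psi$ is $|H|/(p-1)$ times the number of $p$-regular classes of a given determinant. The latter number is $p$ for $\GL_2(\F_p)$, and $p-1$ for the Borel subgroup. Thus $m(N;P=Z)=pS_F$ and $m(N';P=Z)=(p-1)S_F$.
\end{proof}

\section{Counting by the ramification filtration}\label{sec:filt}
In this section we give a criterion for a set of homomorphisms to be negligible.

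\begin{notation}
For $j=i/e\in\Z_{(p)}$, let $\theta_j:I_F\to\bar k^\times$ be the character by which inertia acts on the $i$-th power of an $e$-th root of a uniformizer. It depends only on $j$ modulo $\Z$. Let $A$ be a finite $\F_p[G_F]$-module on which $P_F$ acts trivially. Let $d_A(j)$ be the multiplicity of $\theta_j$ in $A\otimes\bar k$, so that $d_A(pj)=d_A(j)$. Put
$$\nu(A,u)=\sum_{j\in\Z_{(p)}^\times,\ 0<j\le u}d_A(j),\qquad
\nu(\rho)=\sum_{u>0}\nu(D^u/D^{u+},u).$$
\end{notation}

\begin{lemma}\label{lem:H}
The number of cocycles $G_F\to A$ that vanish on $G_F^{u+}$ is at most $|A|^2q^{\nu(A,u)}$. If $u\le1$, it is at most $|A|q^{\nu(A,u)}$.
\end{lemma}
\begin{proof}
The cocycles that vanish on $P_F$ number $|A|$, since the tame $H^1$ has the same order as $H^0$. So it remains to count the restrictions to $P_F$.

Let $F'/F$ be a tame Galois extension that splits $A$, with group $\Sigma$ and ramification index $e$. Let $U^i$ be its unit groups. By class field theory, the restriction of a cocycle to $P_F$ is determined by a $\Sigma$-equivariant homomorphism $U^1\to A$. It kills $p$-th powers and the $U^i$ with $i>eu$.

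Consider the $i$-th graded piece of $U^1$ modulo $p$-th powers. If $p\nmid i$, it is a quotient of $U^i/U^{i+1}$, and $|\Hom_\Sigma(U^i/U^{i+1},A)|=q^{d_A(i/e)}$ by Galois descent. If $p\mid i$, it vanishes, with one possible exception. The exception occurs in characteristic zero at $i/e=p\,v(p)/(p-1)>1$, and there the piece has order at most $p$. Multiplying over $i\le eu$ gives the assertion.
\end{proof}

\begin{cor}\label{cor:negl}
Fix $\Gamma$, a faithful representation $V$, and constants $\alpha<1$ and $\beta$. The homomorphisms with $\nu(\rho)<\sw(\rho)$ and $\nu(\rho)\le\alpha\sw(\rho)+\beta$ form a negligible set.
\end{cor}
\begin{proof}
Fix $s=\sw(\rho)$. The breaks are at most $s$ and have bounded denominators. So the number of possibilities for $D$, its filtration, and the tame homomorphism $G_F\to D/P$ is bounded by a polynomial in $s$. Fix these data, and lift successively from $D/D^u$ to $D/D^{u+}$. By Lemma~\ref{lem:H} there are $O(q^{\nu(\rho)})$ homomorphisms with these data. Finally, $s-\nu(\rho)\ge\max(1,(1-\alpha)s-\beta)$, and we sum over $s$.
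\end{proof}

We will also use the following observation. Suppose that $P$ is non-abelian, with commutator subgroup $Z$ of order $p$. If $D^u$ is not central in $P$, then
\begin{equation}\label{eq:comm}
Z=[P,D^u]\subset D^{u+}.
\end{equation}

\section{The group $E_6$ at $p=3$}\label{sec:E6}
In this section $p=3$ and $W=E_6$. We prove:
\begin{prop}\label{prop:E6}
$m(W)\le3+O(q^{-1})$.
\end{prop}

We have $W\cong\mathrm{SO}_5(\F_3)$, and its two maximal parabolic subgroups, as a group of Lie type, are as follows \cite{Atl}.
\begin{itemize}
\item $\Gamma_1=W'\rtimes S_3$, where $W'$ has type $3A_2$ and $S_3$ permutes its factors.
\item $\Gamma_2=Q\rtimes\GL_2(\F_3)$, where $Q$ is extraspecial of order $27$, with centre $Z$, and $Q/Z$ is the standard module.
\end{itemize}
The group $Z$ is elliptic, since $V$ is a faithful rational representation of $Q$ of dimension $6$.

By the Borel--Tits theorem \cite{BT}, a non-trivial $3$-subgroup $P$ lies in the unipotent radical of a parabolic subgroup that contains its normalizer. If $D\subset\Gamma_2$ fixes a line in $Q/Z$, then $D$ lies in a Borel subgroup, and so in a conjugate of $\Gamma_1$. If $D$ acts irreducibly on $Q/Z$ and $1\ne P\subset Q$, then $P$ is $Z$ or $Q$. Therefore
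$$m(W)\le m(\Gamma_1)+m(\Gamma_2;P=Z\text{ or }Q),$$
and the proposition follows from the next two lemmas.

\begin{lemma}
$m(\Gamma_1)=2+O(q^{-1})$.
\end{lemma}
\begin{proof}
Let $\bar\rho$ be the projection to $S_3$. The tame $\bar\rho$ contribute $2$, by Lemma~\ref{lem:A} and \eqref{eq:tame}. A wild $\bar\rho$ defines a totally ramified cubic extension $E$, and a lift defines a cubic \'etale $E$-algebra $E'$. By \eqref{eq:shap} and \eqref{eq:ind}, $\sw(\rho)=2\sw(E)+\sw(E'/E)$. By Corollary~\ref{cor:serre}(3) these contribute at most $3S_F\le3q^{-1}$.
\end{proof}

\begin{lemma}
$m(\Gamma_2;P=Z\text{ or }Q)\le1+O(q^{-1})$.
\end{lemma}
\begin{proof}
Let $u$ be the largest break and $s=\sw(\rho)$. Then $D^u=Z$, so $s=6u$. By \eqref{eq:comm} the breaks of $P/Z$ are smaller than $u$.

Tame inertia acts on $Z$ by $\theta_0$ or $\theta_{1/2}$. On $Q/Z$ it acts by two characters $\theta_j$, where the indices either lie in $\{0,\frac12\}$ or form one of the pairs
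$$\{\tfrac18,\tfrac38\},\qquad\{\tfrac14,\tfrac34\},\qquad\{\tfrac58,\tfrac78\}.$$
As $\frac38\notin\Z_{(3)}^\times$, we get $\nu(Q/Z,u')\le1$ for $u'<\frac12$. Also $\nu(Z,u')=0$ for $u'<\frac12$.

In all cases $\nu(\rho)\le3\lceil s/6\rceil$, which is less than $s$ for $s\ge4$. For $s=3$ we have $\nu(\rho)\le2$, and for $s\le2$ we have $\nu(\rho)\le1$. By Corollary~\ref{cor:negl}, we may discard all $\rho$ except those with $s=\nu(\rho)=1$.

For these, $u=\frac16$, and tame inertia acts on $Q/Z$ by $\theta_{1/8}$ and $\theta_{3/8}$. So its generator lies in one conjugacy class of $\GL_2(\F_3)$. By \eqref{eq:tame} there are at most $|\GL_2(\F_3)|$ projections to $\GL_2(\F_3)$. Applying Lemma~\ref{lem:H} to $Q/Z$ and then to $Z$, each has at most $27q$ lifts that vanish on $G_F^{u+}$. Each lift has $q^{-s}=q^{-1}$, so the contribution is at most $1$.
\end{proof}

\section{The groups $D_4$ and $F_4$ at $p=2$}\label{sec:F4}
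In this section $p=2$ and $W=F_4$. Let $W_1$ and $W_2$ be the normal subgroups generated by the long and by the short reflections. Both have type $D_4$. Let $\pi_i:W\to W/W_i\cong S_3$ be the projections. For $H\subset S_3$ put $W_H=\pi_1^{-1}(H)$. This is the extension of $D_4$ by a group $H$ of diagram automorphisms. We prove:

\begin{prop}\label{prop:F4}
\begin{enumerate}
\item $m(W)\le7+O(q^{-1})$.
\item $m(W_H;I\subset W_1)\le2+O(q^{-1})$ for every $H$.
\end{enumerate}
\end{prop}

We use the following standard facts about $W$.
\begin{itemize}
\item An orthogonal transformation of $V$ normalizes $W$ and exchanges $W_1$ and $W_2$.
\item If $|H|=2$, then $W_H=B_4$. On this group $\pi_1$ is the product of the signs, and $\pi_2$ is the composite $B_4\to S_4\to S_3$.
\item $Q=W_1\cap W_2$ is the extraspecial group $2^{1+4}_+$, with centre $Z=\{\pm1\}$. We have $W/Q=S_3\times S_3$, and $Q/Z=\F_2^2\otimes\F_2^2$ as a module over it.
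\item The non-central elements of $Q$ have trace $0$ on $V$. The $18$ non-central involutions are conjugate in $W$, so their centralizers in $W$ have order $64$.
\end{itemize}

The \emph{type} of $\rho$ is the pair $(|\pi_1(I)|,|\pi_2(I)|)$. Its entries are $1$, $2$ or $3$, because $I$ is an extension of a cyclic group of odd order by a $2$-group. By the first fact, every statement about type $(i,j)$ has a counterpart for type $(j,i)$.

\subsection{Types with an even entry}
\begin{lemma}\label{lem:even}
For each $j$ we have $m(W;\text{type }(2,j))\le1+O(q^{-1})$. Outside a negligible set, a wild elliptic $\rho$ of type $(2,1)$ has the following property: $I$ lies in a group generated by four commuting short reflections, and $D$ normalizes this group.
\end{lemma}
\begin{proof}
A subgroup of order $2$ in $S_3$ is its own normalizer. So we may assume that $D\subset B_4$, and that $\rho$ is given by $(E_i,\chi_i)$. The character $\pi_1\circ\rho$ is $\prod_i\chi_i|_{F^\times}$.

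Suppose that the shape is $(2,2)$ or $(4)$. Then $1+\mathfrak m\subset1+\mathfrak m_{E_i}^2$ for all $i$. So $\pi_1\circ\rho$ is unramified if all $\chi_i$ have Swan conductor $1$. By Lemma~\ref{lem:B}, these shapes give a negligible set of homomorphisms of type $(2,j)$.

The shapes $(1,1,1,1)$, $(2,1,1)$ and $(3,1)$ give $j=1$, $2$ and $3$ respectively. Each contributes at most $1$, by Lemma~\ref{lem:B}. For the first shape, $I$ lies in the group of sign changes.
\end{proof}

\subsection{Types with odd entries}
\begin{lemma}\label{lem:odd}
Outside a negligible set, a wild elliptic $\rho$ whose type has odd entries is of type $(1,3)$ or $(3,1)$, has $\sw(\rho)=2$, and has largest break $\frac12$.
\end{lemma}
\begin{proof}
Here $P\subset Q$, and $|I/P|$ is $1$ or $3$. A subgroup $T\subset Q$ that does not contain $Z$ has $\dim V^T=4/|T|$. In particular $Z\subset P$.

Only the indices $j=\frac13,1,\frac53,\frac73,3,\dots$ can contribute to $\nu$. So every module $A$ that occurs satisfies
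$$\nu(A,u)\le\tfrac12(u+1)\dim A.$$
The pair $(d_{Q/Z}(\frac13),d_{Q/Z}(1))$ is $(0,4)$ for type $(1,1)$. It is $(1,2)$ for type $(3,3)$, and $(2,0)$ for the two other types.

Let $u$ be the largest number with $Z\subset D^u$, and put $T=D^{u+}$. Then $T\cap Z=1$, so $T$ is elementary abelian, central in $P$, and of order at most $4$. Write $s=\sw(\rho)$ and $\nu=\nu(\rho)$. The estimates below give $\nu\le\frac34s+3$ in all cases. By Corollary~\ref{cor:negl}, it suffices to show that $\nu<s$ unless $\rho$ is as in the lemma.

\emph{Case 1. $|T|=4$.}
Then $P=T\times Z$. The group $I/T$ is abelian, so $u\ge1$ by the Hasse--Arf theorem. Let $u'\le u''$ be the breaks of $T$, with multiplicity. By \eqref{eq:sw}, $s=u+u'+2u''$, while $\nu\le\frac12(u+u'+u''+3)<s$.

\emph{Case 2. $|T|=2$.}
Then $I$ centralizes a non-central involution of $Q$. So $I=P$ and $|P|\le16$. The smallest break is an integer, so $u\ge1$. Let $u'>u$ be the break of $T$. Then $s=2u+2u'$, while $\nu\le\frac32(u+1)+\frac12(u'+1)<s$.

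\emph{Case 3. $T=1$.}
Then $s=4u$ and $\nu\le\frac52(u+1)$, which is less than $s$ for $s\ge7$. So assume $s\le6$. Now only $j=\frac13$ and $j=1$ contribute to $\nu$. There are three subcases.

\begin{enumerate}
\item[(a)] $u<1$. Then $\nu\le d_{Q/Z}(\frac13)\le2$. If $\nu\ge1$, then $u\ge\frac13$, and so $s\ge2$. Thus $\nu<s$ unless $\nu=s=2$. In that case $\rho$ is as in the lemma.

\item[(b)] $u\ge1$ and $I\neq P$. Then $\nu\le d_{P/Z}(\frac13)+d_{P/Z}(1)+1\le4\le s$. Equality throughout would force $P=Q$, type $(3,3)$, and $u=1$. But then the breaks of $Q/Z$ are less than $1$, by \eqref{eq:comm}, and $\nu\le2$.

\item[(c)] $u\ge1$ and $I=P$. Then $\nu\le\log_2|P|$, so we may assume $|P|\ge16$. Now $P$ is non-abelian, and the breaks of $P/Z$ are positive integers. By \eqref{eq:comm} we get $u>1$, that is, $s\ge5$. So $\nu<s$ unless $P=Q$ and $u=\frac54$.

We show that this does not occur. The only break of $Q/Z$ would be $1$. In the lower numbering the breaks of $Q$ would be $1$ and $5$. Choose $A\cong(\Z/2)^3$ with $Z\subset A\subset Q$. Its lower breaks are also $1$ and $5$, so its upper breaks are $1$ and $2$. A character of $A$ that is non-trivial on $Z$ would then be a quadratic character of Swan conductor $2$, over a field $E$ of ramification index $4$ over $F$. But the Swan conductor of a ramified quadratic character is odd or equal to $2v_E(2)$, and $v_E(2)\ge4$.\qedhere
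\end{enumerate}
\end{proof}

\subsection{Proof of Proposition \ref{prop:F4}}
A set that is negligible for $W$ is negligible for $W_H$. So by Lemma~\ref{lem:odd}, the types $(1,1)$ and $(3,3)$ can be ignored.

Consider the homomorphisms to $W_H$ of type $(1,3)$ with Swan conductor $2$ and largest break $\frac12$. Their projections to $W_H/Q=H\times S_3$ are tame, and the generator of inertia lies in one conjugacy class. By \eqref{eq:tame} there are at most $|W_H/Q|$ such projections. By Lemma~\ref{lem:H}, applied to $Q/Z$ and to $Z$, each has at most $32q^2$ lifts that vanish on $G_F^{(1/2)+}$. Hence
\begin{equation}\label{eq:13}
m(W_H;\text{type }(1,3))\le1+O(q^{-1}).
\end{equation}

For (1), take $H=S_3$. The types $(1,3)$ and $(3,1)$, and the five types with an entry $2$, each contribute at most $1+O(q^{-1})$, by \eqref{eq:13} and Lemma~\ref{lem:even}.

For (2), it remains to consider type $(1,2)$. By Lemma~\ref{lem:even} we may assume that $I$ lies in a subgroup $W'\subset W_1$ of type $4A_1$ that is normalized by $D$. The three subgroups of this type are conjugate in $W_1$. So the contribution is at most $m(N_{W_H}(W');I\subset W')$, which is $1$ by Lemma~\ref{lem:A} and \eqref{eq:tame}. \qed

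\section{Proof of the main results}\label{sec:end}
\subsection{Proof of Theorem \ref{thm:main}(2)}\label{ssec:neg}
The pairs $(G_2,2)$, $(F_4,3)$ and $(E_8,5)$ are covered by Theorem~\ref{thm:exact}, since $S_F\le q^{-1}$.

In each remaining case there is one class of parabolic subgroups $L_0$ of rank $r$ such that all other $L$ of rank at most $r$ fall under Proposition~\ref{prop:match}. The $L$ of larger rank have $M_L=O(q^{-r-1})$, by \eqref{eq:lead}. So it suffices to prove that $M_{L_0}\le\mu_{L_0}-q^{-r}+O(q^{-r-1})$.

\emph{Case 1. $p=3$ and $W=E_6,E_7,E_8$.}
Here $L_0=E_6$, by Lemma~\ref{lem:list}. The diagram automorphism of $E_6$ acts as $-w_0$. So twisting by $\bar\rho$ only tensors $V_{L_0}$ with a tame character, and $m_{L_0}(\bar\rho)=m(E_6)$. By \eqref{eq:lead} and Proposition~\ref{prop:E6}, $M_{L_0}\le3q^{-6}+O(q^{-7})$. The elements of $E_6$ with characteristic polynomials $\Phi_3^3$, $\Phi_9$, $\Phi_3\Phi_6^2$ and $\Phi_3\Phi_{12}$ have elliptic $3$-part. So $\mu_{L_0}\ge4q^{-6}$.

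\emph{Case 2. $p=2$ and $W=D_n,E_6,E_7,E_8$.}
Here $L_0=D_4$. Let $H\subset S_3$ be the image of $N_{L_0}$ in the group of diagram automorphisms. The average of $m_{L_0}(\bar\rho)$ over unramified $\bar\rho$ is $m(W_H;I\subset W_1)$. By \eqref{eq:lead} and Proposition~\ref{prop:F4}(2), $M_{L_0}\le2q^{-4}+O(q^{-5})$. The elements of $D_4$ with characteristic polynomials $\Phi_2^4$, $\Phi_4^2$ and $\Phi_2^2\Phi_6$ have elliptic $2$-part. So $\mu_{L_0}\ge3q^{-4}$.

\emph{Case 3. $p=2$ and $W=F_4$.}
Here $L_0=W$, and $M_{L_0}\le7q^{-4}+O(q^{-5})$ by Proposition~\ref{prop:F4}(1). There are nine elliptic classes. Their characteristic polynomials are
$$\Phi_2^4,\quad\Phi_4^2,\quad\Phi_2^2\Phi_6\ (\text{twice}),\quad\Phi_2^2\Phi_4,\quad\Phi_8,\quad\Phi_{12},\quad\Phi_6^2,\quad\Phi_3^2.$$
All but the last have elliptic $2$-part. So $\mu_{L_0}=8q^{-4}$. \qed

\subsection{Proof of Corollaries \ref{cor:unif} and \ref{cor:vol}}\label{ssec:cors}
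\begin{proof}[Proof of Corollary \ref{cor:unif}]
Theorem~\ref{thm:main}(1) shows that (2) implies (1). Conversely, a polynomial as in (1) must be $\mu_W$, as one sees by taking $p$ large. Now take $p=2$ and $q$ large. By Theorem~\ref{thm:main}, each irreducible factor $W_i$ satisfies $M(F,W_i)\le\mu_{W_i}(q^{-1})$, and the inequality is strict unless $W_i$ has type $A$ or $B$. So (1) implies (2). The equivalence of (2) and (3) is due to Gordon and Ginzburg--Kaledin \cite{Gor,GK}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vol}]
Let $T_\rho$ be the twist of $T$ by $\rho:G_F\to\Gamma$, and let $K_\rho$ be the maximal compact subgroup of $T_\rho(F)$. The fibre over a point in the free locus of $Y(F)$ is a $\Gamma$-torsor, so it determines $\rho$ up to conjugacy. The integral points with a given $\rho$ are covered by the free locus of $K_\rho\times K_\rho$. The covering is \'etale, and its degree is the order of the centralizer of $\rho$. Hence
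$$\vol Y(\cO)=\frac1{|\Gamma|}\sum_\rho\vol(K_\rho)^2,$$
where $K_\rho$ is measured by the invariant form of the split torus.

Let $V$ be the complexified cocharacter lattice of $T$. By the theorem of Chai, Yu and de Shalit \cite{CY}, the measure of this form is $q^{-a(\rho)/2}$ times the measure of a generating form of the N\'eron model of $T_\rho$. For the latter measure, $K_\rho$ has volume at most $(1+q^{-1})^{\dim T}$ times the order of the torsion in the coinvariants of inertia on the cocharacter lattice. This is $O(1)$. So $\vol Y(\cO)=O(M(F,\Gamma))$, which is finite by Theorem~\ref{thm:conv}.
\end{proof}

\end{document}
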